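\documentclass[reqno]{amsart}
\usepackage{amssymb, mathtools, hyperref}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\def\Imm{\operatorname{Imm}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{question}[prop]{Question}

\numberwithin{equation}{section}

\title[Kazhdan-Lusztig immanants and $k$-positivity]{Kazhdan-Lusztig immanants, $k$-positivity, and a conjecture of Pylyavskyy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix is $k$-positive if its minors of size at most $k$ are positive. Pylyavskyy conjectured that the Kazhdan-Lusztig immanant indexed by $v$ is positive on such matrices whenever $v$ avoids $12\cdots(k+1)$. We disprove this for every $k\geq 2$. For $k=2$ we find the exact answer: the immanant is positive on all 2-positive matrices if and only if $v$ avoids 123, 321654, 326154, 421653 and 426153. For all $k$, we prove the conjecture and its converse when $v$ avoids 1324 and 2143, which gives the sharp form of a theorem of Chepuri and Sherman-Bennett. We also show that their theorem holds with no pattern avoidance hypothesis at all.
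\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{immanant} is a linear combination of the monomials that occur in the determinant. That is, each $f:S_n\to\CC$ determines a function
\[
\Imm_f(M):=\sum_{w\in S_n}f(w)\,m_{1,w_1}\cdots m_{n,w_n}
\]
of an $n\times n$ matrix $M=(m_{ij})$.

This paper concerns the signs of immanants on \emph{$k$-positive} matrices, whose minors of size at most $k$ are all positive. Stembridge \cite{StemTNN} proved that the immanants of irreducible characters are nonnegative on matrices with no negative minors, and in \cite{StemConj} he asked what can be said when only the small minors are constrained; see \cite{DWG} for recent work on his conjectures. Building on \cite{StemTNN} and on work of Haiman \cite{Hai}, Rhoades and Skandera \cite{RS} extended Stembridge's theorem to the following basis of the space of immanants.

\begin{defn}
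The \emph{Kazhdan-Lusztig immanant} of $v\in S_n$ is
\[
\Imm_v(M):=\sum_{w\geq v}(-1)^{\ell(w)-\ell(v)}P_{w_0w,w_0v}(1)\,m_{1,w_1}\cdots m_{n,w_n}.
\]
Here $\geq$ is the Bruhat order, $w_0$ is the longest permutation, and $P_{x,y}(q)$ is the Kazhdan-Lusztig polynomial.
\end{defn}

An immanant is called \emph{$k$-positive} if it is positive on every $k$-positive matrix. Chepuri and Sherman-Bennett \cite{CSB} posed the next question and recorded a conjecture of Pylyavskyy about it.

\begin{question}[{\cite[Question 1.2]{CSB}}]\label{quest:main}
Given $k$, which Kazhdan-Lusztig immanants are $k$-positive?
\end{question}

\begin{conj}[Pylyavskyy, see {\cite[Conjecture 1.3]{CSB}}]\label{conj:P}
If $v$ avoids $12\cdots(k+1)$, then $\Imm_v$ is $k$-positive.
\end{conj}

The main theorem of \cite{CSB} says that $\Imm_v$ is $k$-positive if $v$ avoids 1324 and 2143 and
\begin{equation}\label{eq:square}
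j-i<k\quad\text{or}\quad v_j-v_i<k\qquad\text{whenever } i<j \text{ and } v_i<v_j.
\end{equation}
(The inequalities are printed as weak ones in \cite[Theorem 1.4]{CSB}. The strict version is what \cite[Lemma 4.1, Theorem 4.2]{CSB} prove, and $v=12$, $k=1$ shows that it is needed.) In \cite{CSB2}, the same authors extended this to matrices with repeated rows and columns, under the same hypotheses. As far as we know, these are the strongest results to date.

Conjecture~\ref{conj:P} is trivial for $k=1$. We show that it fails for every other $k$.

\begin{thm}\label{thm:counter}
Let $k\geq2$ and let $v=3\,2\,1\ 6\,5\,4\ \cdots\ (3k)(3k-1)(3k-2)\in S_{3k}$. Then $v$ avoids $12\cdots(k+1)$, but $\Imm_v$ is negative on some $k$-positive matrix.
\end{thm}

For $k=2$ we answer Question~\ref{quest:main} completely.

\begin{thm}\label{thm:two}
The immanant $\Imm_v$ is 2-positive if and only if $v$ avoids
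\[
123,\qquad 321654,\qquad 326154,\qquad 421653,\qquad 426153.
\]
\end{thm}

It follows that the conjecture fails for almost all 123-avoiding permutations (Corollary~\ref{cor:count}).

Our third theorem is a positive result for all $k$. Let $X=(x_{ij})$ be a $p\times q$ matrix of indeterminates. Given sequences $R=(r_1\leq\dots\leq r_n)$ in $\{1,\dots,p\}$ and $C=(c_1\leq\dots\leq c_n)$ in $\{1,\dots,q\}$, put $X(R,C):=(x_{r_i,c_j})_{i,j=1}^n$. The nonzero polynomials $\Imm_vX(R,C)$ form the dual canonical basis of $\CC[x_{ij}]$ \cite{Skan}. We call $\Imm_v$ \emph{strongly $k$-positive} if each polynomial $\Imm_vX(R,C)$ is either identically zero or positive on all $k$-positive $p\times q$ matrices. Taking $X(R,C)=X$ shows that this implies $k$-positivity.

\begin{thm}\label{thm:positive}
Let $v\in S_n$. Then $\Imm_v$ is strongly $k$-positive if either of the following holds:
\begin{enumerate}[(a)]
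\item $v\geq u$ for some $u\in S_n$ that avoids 1324, 2143 and $12\cdots(k+1)$;
\item $v$ satisfies \eqref{eq:square}.
\end{enumerate}
\end{thm}

Part (b) removes the pattern avoidance hypothesis from the positivity theorems of \cite{CSB,CSB2}. Part (a) keeps that hypothesis for $u$, but replaces \eqref{eq:square} by the weakest possible condition.

\begin{cor}\label{cor:smooth}
Let $v$ avoid 1324 and 2143. Then $\Imm_v$ is $k$-positive if and only if $v$ avoids $12\cdots(k+1)$.
\end{cor}

For example, $v=1\,n\,(n-1)\cdots2$ satisfies \eqref{eq:square} only when $k>\lfloor n/2\rfloor$, while Corollary~\ref{cor:smooth} shows that $\Imm_v$ is 2-positive for every $n$.

The proofs in \cite{CSB,CSB2} write $\Imm_v$ as a determinant and apply Lewis Carroll's identity. We use neither step. For Theorem~\ref{thm:positive} we clear part of a column by row operations and follow their effect on all $w\geq u$ at once. For Theorems~\ref{thm:counter} and~\ref{thm:two} we compute with a product formula of Billey and Warrington \cite{BW}.

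Section~\ref{sec:defns} fixes notation. Section~\ref{sec:prelim} collects facts about immanants and $k$-positive matrices, and proves the converse of Conjecture~\ref{conj:P}. Theorems~\ref{thm:positive}, \ref{thm:counter} and~\ref{thm:two} are proved in Sections~\ref{sec:elim}, \ref{sec:counter} and~\ref{sec:two}, respectively. Section~\ref{sec:final} describes what remains open, and Section~\ref{sec:structure} proves a combinatorial statement needed in Section~\ref{sec:two}.

\section{Definitions}\label{sec:defns}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. Permutations are written in one-line notation and composed as functions, and $s_i$ is the transposition of $i$ and $i+1$. Thus $vs_i$ is $v$ with its $i$th and $(i+1)$st entries exchanged. To \emph{delete} an entry of $v\in S_n$ is to remove it and renumber the others by $[n-1]$, keeping their relative order. A permutation \emph{contains} $u$ if $u$ can be obtained from it by deleting entries, and \emph{avoids} $u$ otherwise.

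We use the following description of the Bruhat order \cite[Theorem 2.1.5]{BB}:
\begin{equation}\label{eq:bruhat}
v\leq w\iff \#\{i\leq a: w_i\leq b\}\leq\#\{i\leq a:v_i\leq b\}\quad\text{for all }a,b.
\end{equation}
It has two consequences that we need often. First, $v\leq w$ implies $w^{-1}(n)\leq v^{-1}(n)$. Second, if $v_i=w_i$ and $v',w'$ are obtained by deleting this common entry, then $v\leq w$ if and only if $v'\leq w'$.

Rows of a matrix are numbered from north to south and columns from west to east. We write $M_i$ for row $i$ of $M$. A minor is \emph{solid} if its rows are consecutive and its columns are consecutive. A matrix is \emph{$k$-nonnegative} if its minors of size at most $k$ are nonnegative, and \emph{totally positive} if all its minors are positive.

To obtain strict inequalities for matrices with repeated rows, it is convenient to allow entries in rings other than $\RR$.

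\begin{defn}
A \emph{positive structure} on a nonzero commutative $\QQ$-algebra $\mc R$ is a subgroup $\mc P$ of the group of units that is closed under addition. We write $a>0$ if $a\in\mc P$, and $a\geq0$ if $a\in\mc P\cup\{0\}$. Matrices over $\mc R$ are called $k$-positive or $k$-nonnegative with respect to these relations.
\end{defn}

Positive rational numbers lie in $\mc P$, and $\mc P\cup\{0\}$ is closed under sums and products.

\begin{ex}\label{ex:structures}
Besides $\RR$ with its usual order, we use two positive structures.
\begin{enumerate}
\item The ring of real-valued functions on a nonempty set, where $\mc P$ consists of the functions that are positive everywhere. Here $a\geq0$ means that $a$ is either positive everywhere or zero everywhere.
\item The ring $\mc R((\eps))$ of Laurent series over a ring with a positive structure. A series is positive if its lowest nonzero coefficient is positive.
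\end{enumerate}
\end{ex}

Matrices are real unless another ring is mentioned.

\section{Preliminaries on Kazhdan-Lusztig immanants and $k$-positive matrices}\label{sec:prelim}

\subsection{Kazhdan-Lusztig immanants}

Let $M^\circ$ be $M$ rotated by $180^\circ$. Transposition and rotation preserve $k$-positivity and $k$-nonnegativity. The standard symmetries of Kazhdan-Lusztig polynomials \cite[Chapter 5]{BB} give
\begin{equation}\label{eq:sym}
\Imm_v(M)=\Imm_{v^{-1}}(M^T)=\Imm_{w_0vw_0}(M^\circ).
\end{equation}
Since $P_{x,y}=P_{xs_i,y}$ when $ys_i<y$, we also have
\begin{equation}\label{eq:alt}
\Imm_v(M)=0\qquad\text{if } v_i<v_{i+1}\text{ and } M_i=M_{i+1}.
\end{equation}

Let $C'_y:=\sum_{x\leq y}P_{x,y}(1)\,x$ be the Kazhdan-Lusztig basis of the group algebra of $S_n$. Its structure constants are nonnegative integers \cite[Corollary 1.2]{EW}. For an interval $I\subseteq[n]$, let $z_I$ be the sum of all permutations that fix every element outside $I$. This is the basis element $C'_y$ for the longest such permutation $y$. As in \cite{RS}, the inversion formula \cite[Theorem 3.1]{KL} gives
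\begin{equation}\label{eq:expand}
[M]:=\sum_{w\in S_n}m_{1,w_1}\cdots m_{n,w_n}\,w=\sum_{v\in S_n}\Imm_v(M)\,C'_v.
\end{equation}
For $\sigma\in S_n$, the matrix with rows $M_{\sigma(1)},\dots,M_{\sigma(n)}$ corresponds in this way to $[M]\sigma$.

\begin{lem}\label{lem:cancel}
Let $v\in S_n$, and suppose that $v_i$ is smaller than all earlier entries of $v$, or that $v_i=n$. Let $v'$ be obtained from $v$ by deleting $v_i$. Then the coefficient of $m_{i,v_i}$ in $\Imm_v(M)$ is $\Imm_{v'}$ evaluated on $M$ with row $i$ and column $v_i$ removed.
\end{lem}

\begin{proof}
We use the cancellation lemma of Billey and Warrington \cite[Lemmas 17 and 39]{BW2}, as stated in \cite[Proposition 2.2]{Hen}. Suppose that $x\leq y$ and $x_i=y_i$, and that $x$ and $y$ have equally many larger entries before position $i$. Then deleting the $i$th entries changes neither $\ell(y)-\ell(x)$ nor $P_{x,y}$.

Deleting the $i$th entry is a bijection from $\{w\geq v:w_i=v_i\}$ to $\{w'\geq v'\}$. For such $w$, the permutations $v$ and $w$ have equally many smaller entries before position $i$. Indeed, this number is $0$ for both in the first case, by \eqref{eq:bruhat}, and $i-1$ for both in the second. So the cancellation lemma applies to $x=w_0w$ and $y=w_0v$.
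\end{proof}

\begin{prop}[Rhoades--Skandera \cite{RS2}]\label{prop:equalrows}
If $v$ has no decreasing subsequence of length $p$, then $\Imm_v$ vanishes on every matrix with $p$ equal rows.
\end{prop}

The equal rows here need not be adjacent. The next statement is dual to Proposition~\ref{prop:equalrows}; compare the filtrations in \cite{RS2}.

\begin{prop}\label{prop:necessary}
If $v\in S_n$ contains $12\cdots(k+1)$, then $\Imm_v$ is not $k$-positive.
\end{prop}

\begin{proof}
Let $p=k+1$, and let $\mc I\subseteq\CC[S_n]$ be the two-sided ideal generated by $z_{[p]}$. It is spanned by the elements $\sigma z_{[p]}\tau$, and each of these equals $[A]$ for a $0/1$ matrix $A$ with $p$ equal rows. By Proposition~\ref{prop:equalrows} and \eqref{eq:expand}, $\mc I$ lies in the span of those $C'_y$ for which $y$ has a decreasing subsequence of length $p$. Both spaces have dimension $\sum_{\lambda_1\geq p}(f^\lambda)^2$, where $\lambda$ runs over partitions of $n$ and $f^\lambda$ counts standard tableaux. For $\mc I$ this follows from Young's rule, and for the span it follows from Schensted's theorem. So the two spaces are equal, and $C'_{w_0v}\in\mc I$.

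Now apply the automorphism $x\mapsto(-1)^{\ell(x)}x$ and multiply on the left by $w_0$. This shows that $\Imm_v$ is a linear combination of products of a $p\times p$ minor and a monomial. Hence $\Imm_v$ vanishes on matrices of rank $k$. The product of a totally positive $n\times k$ matrix and a totally positive $k\times n$ matrix has rank $k$ and is $k$-positive.
\end{proof}

\subsection{$k$-positive matrices}

The next two lemmas are classical over $\RR$, where they are due to Fekete and to Whitney \cite{Whi}; see \cite{FJ}. We check that they hold over any ring $\mc R$ with a positive structure.

\begin{lem}\label{lem:fekete}
A matrix over $\mc R$ is $k$-positive if its solid minors of size at most $k$ are positive.
\end{lem}

\begin{proof}
Consider an $s\times(s+1)$ submatrix with columns $j_0<\dots<j_s$. Let $D_a$ be its minor omitting column $j_a$, and let $D_{ab}$ be its minor omitting the last row and the columns $j_a,j_b$. For $0<l<s$ we have the three-term identity
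\[
D_l\,D_{0s}=D_0\,D_{ls}+D_s\,D_{0l}.
\]
Assume by induction that all minors of size $s-1$ are positive. Induction on the distance between the first and last column then shows that the minors of size $s$ with consecutive rows are positive. The transposed argument extends this to arbitrary rows.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $M$ be a $k$-nonnegative $n\times n$ matrix over $\mc R$. There is a matrix $M(\eps)$ over $\mc R[\eps]$ with $M(0)=M$ that is $k$-positive over $\mc R((\eps))$. In particular, every real $k$-nonnegative square matrix is a limit of $k$-positive ones.
\end{lem}

\begin{proof}
Let $E_{ij}$ denote the matrix units, and let $G$ be a high power of the product of all the matrices $I+\eps E_{i,i\pm1}$. Then $G=I$ at $\eps=0$. By the Cauchy--Binet formula, every minor of $G$ is a nonzero polynomial with nonnegative coefficients.

Put $A^{(0)}=M$ and $A^{(s)}=G(A^{(s-1)}+\eps E_{11})G$ for $1\leq s\leq k$. Adding $\eps E_{11}$ increases each minor that uses row 1 and column 1 by $\eps$ times a minor of size one less. So by induction and Cauchy--Binet, the minors of $A^{(s)}$ of size at most $k$ have nonnegative coefficients, and those of size at most $s$ are nonzero. Take $M(\eps)=A^{(k)}$.
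\end{proof}

\section{Neville elimination}\label{sec:elim}

In this section we prove Theorem~\ref{thm:positive}.

\subsection{Permutations above a 1324- and 2143-avoiding permutation}

The first lemma is a form of an observation of Gasharov \cite{Gas}.

\begin{lem}\label{lem:gasharov}
Let $u\in S_n$ avoid 1324 and 2143. After possibly replacing $u$ by $w_0u^{-1}w_0$, we have $u_1<u_2<\dots<u_d=n$ for some $d$.
\end{lem}

\begin{proof}
For $w_0u^{-1}w_0$, the conclusion says that the values $u_1,u_1+1,\dots,n$ appear in $u$ in increasing order. Suppose the conclusion fails for both permutations, and let $u_d=n$. Then there are positions $i<j<d$ with $u_i>u_j$, and there are values $u_1<b<c$ with $c$ to the left of $b$.

If $b$ is to the left of $n$, then $u_1,c,b,n$ is a 1324 pattern. So $b$ is to the right of $n$. If $u_j>u_1$, then $u_1,u_i,u_j,n$ is a 1324 pattern. Otherwise $u_1,u_j,n,b$ is a 2143 pattern.
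\end{proof}

The second lemma is a $k$-positive version of Whitney's reduction \cite{Whi}, also known as Neville elimination.

\begin{lem}\label{lem:neville}
Let $M$ be a $k$-positive $n\times n$ matrix over $\mc R$, and let $d\leq\min(k,n)$. Define $M'$ by
\[
M'_i=M_i-t_iM_{i+1}\quad(i<d),\qquad M'_i=M_i\quad(i\geq d),\qquad\text{where } t_i=m_{in}/m_{i+1,n}>0.
\]
Then the last column of $M'$ vanishes in rows $1,\dots,d-1$, and the first $n-1$ columns of $M'$ form a $k$-positive matrix.
\end{lem}

\begin{proof}
The first claim is clear. For the second, consider a solid minor $\Delta$ of $M'$ of size at most $k$, with rows $[a,b]$ and columns $J\subseteq[n-1]$.

If $b\geq d$, then the rows $M'_a,\dots,M'_b$ arise from $M_a,\dots,M_b$ by a unitriangular transformation. So $\Delta$ equals the corresponding minor of $M$.

If $b<d$, the same holds for the rows $M'_a,\dots,M'_b,M_{b+1}$ and $M_a,\dots,M_{b+1}$. Expanding along the last column shows that $m_{b+1,n}\Delta$ is the minor of $M$ with rows $[a,b+1]$ and columns $J\cup\{n\}$. This minor has size at most $d\leq k$.

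In both cases $\Delta>0$, so Lemma~\ref{lem:fekete} applies.
\end{proof}

Undoing the elimination produces matrices with repeated rows. We control them in the group algebra, as in \cite{StemTNN,RS}.

\begin{thm}\label{thm:ring}
Let $u\in S_n$ avoid 1324, 2143 and $12\cdots(k+1)$. Let $M$ be a $k$-nonnegative $n\times n$ matrix over a ring $\mc R$ with a positive structure. Then $\Imm_w(M)\geq0$ for all $w\geq u$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $\mc R$ at once. The case $n=1$ is clear.

If a polynomial is nonnegative in $\mc R((\eps))$, then its constant term is nonnegative in $\mc R$. So by Lemma~\ref{lem:perturb} we may assume that $M$ is $k$-positive. The map $w\mapsto w_0w^{-1}w_0$ preserves the Bruhat order and fixes the three patterns. So by \eqref{eq:sym} and Lemma~\ref{lem:gasharov} we may also assume that $u_1<\dots<u_d=n$. Note that $d\leq k$.

Let $U=\{w:w\geq u\}$. The permutation $u$ is the minimal element of the coset $uS_d$, and passing to minimal coset representatives preserves the Bruhat order \cite[Proposition 2.5.1]{BB}. Hence $U$ is stable under permuting the first $d$ positions. Moreover, $w^{-1}(n)\leq d$ for all $w\in U$.

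Call an element $\sum_wa_wC'_w$ of $\mc R[S_n]$ \emph{good} if $a_w\geq0$ for all $w\in U$. By \eqref{eq:expand}, we must show that $[M]$ is good. For a matrix $B$ and a sequence $R=(r_1\leq\dots\leq r_d)$ in $[d]$, let $B_R$ be the matrix with rows $B_{r_1},\dots,B_{r_d},B_{d+1},\dots,B_n$. Let $M'$ be as in Lemma~\ref{lem:neville}.

\smallskip
\emph{Step 1: $[M'_R]$ is good for every $R$.}
Let $A=M'_R$. Let $p$ be the first index with $r_p=d$, and put $p=d+1$ if there is none. The last column of $A$ vanishes above row $p$, and rows $p,\dots,d$ of $A$ are equal. Take $w\in U$ and put $j=w^{-1}(n)\leq d$. Every $x\geq w$ has $x^{-1}(n)\leq j$.

If $j<p$, then every monomial of $\Imm_w$ vanishes on $A$. If $j>p$, then $w_{j-1}<w_j$ and $A_{j-1}=A_j$, so $\Imm_w(A)=0$ by \eqref{eq:alt}.

If $j=p$, then only the monomials with $x_p=n$ survive, and Lemma~\ref{lem:cancel} gives
\[
\Imm_w(A)=m_{dn}\Imm_{w'}(A').
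\]
Here $w'$ is obtained from $w$ by deleting $n$, and $A'$ is $A$ without row $p$ and column $n$. By Lemma~\ref{lem:neville}, $A'$ arises from a $k$-positive matrix by repeating and omitting rows, without changing their order. So $A'$ is $k$-nonnegative.

Let $u'$ be obtained from $u$ by deleting $n$. Moving the entry $n$ of $w$ to position $d$ gives another element of $U$, and deleting $n$ from that element and from $u$ shows that $w'\geq u'$. Since $u'$ avoids the three patterns, $\Imm_{w'}(A')\geq0$ by induction.

\smallskip
\emph{Step 2: if $g$ is good and $I\subseteq[d]$ is an interval, then $gz_I$ is good.}
The complement of $U$ is a lower order ideal. So the span of $\{C'_w:w\notin U\}$ equals the span of $\{w:w\notin U\}$, and this span is stable under right multiplication by $z_I$. For $w\in U$, the product $C'_wz_I$ has nonnegative coefficients in the Kazhdan-Lusztig basis. The claim follows.

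\smallskip
\emph{Step 3: undoing the elimination.}
For $0\leq i\leq d-1$, let $B^{(i)}$ agree with $M'$ in rows $1,\dots,i$ and with $M$ in the other rows. Thus $B^{(d-1)}=M'$ and $B^{(0)}=M$, and $B^{(i-1)}$ is obtained from $B^{(i)}$ by adding $t_i$ times row $i+1$ to row $i$.

Fix $R$ and $1\leq i\leq d-1$. Let $I=\{p:r_p=i\}$ and $m=|I|$. Let $R_j$ be $R$ with its last $j$ occurrences of $i$ changed to $i+1$. This is again a weakly increasing sequence in $[d]$. Expanding linearly in the rows indexed by $I$ gives
\[
\bigl[B^{(i-1)}_R\bigr]=\sum_{j=0}^m\frac{t_i^{\,j}}{j!\,(m-j)!}\,\bigl[B^{(i)}_{R_j}\bigr]\,z_I .
\]
By Steps 1 and 2 and downward induction on $i$, the element $[B^{(i)}_R]$ is good for all $i$ and $R$. Taking $i=0$ and $R=(1,\dots,d)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(a) and Corollary~\ref{cor:smooth}]
Let $\Omega$ be the nonempty open set of $k$-positive $p\times q$ matrices. Let $\mc R$ be the ring of real-valued functions on $\Omega$, as in Example~\ref{ex:structures}(1). Each minor of $X(R,C)$ is zero or a minor of $X$ of the same size, so $X(R,C)$ is $k$-nonnegative over $\mc R$. By Theorem~\ref{thm:ring}, $\Imm_vX(R,C)$ is either positive on all of $\Omega$ or zero on all of $\Omega$. In the second case it is the zero polynomial.

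The corollary follows from the case $u=v$ and Proposition~\ref{prop:necessary}.
\end{proof}

\subsection{Arbitrary permutations}

For part (b) we change the entries that $\Imm_v$ does not involve, so that the matrix becomes totally positive. Filling in large corner entries is a familiar device in completion problems; see \cite{FJS,FJ}.

Order the cells of $[p]\times[q]$ coordinatewise. A set $S$ of cells is \emph{convex} if it contains every cell lying between two of its elements.

\begin{lem}\label{lem:complete}
Let $M$ be a $p\times q$ matrix and $S$ a convex set of cells. If every solid minor of $M$ contained in $S$ is positive, then some totally positive matrix agrees with $M$ on $S$.
\end{lem}

\begin{proof}
We add the cells outside $S$ one at a time, choosing new entries so that all solid minors in the current set stay positive.

First we add the missing cells of the lower order ideal generated by $S$, always choosing a maximal one. By convexity, the new cell is minimal in the enlarged set. So it is the northwest corner of every new solid minor. Its cofactor in such a minor is an old solid minor (or 1), which is positive. Hence a sufficiently large entry works.

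Then we add all remaining cells, always choosing a minimal one. Now the new cell is the southeast corner of every new solid minor, and again a large entry works. The final matrix is totally positive by Lemma~\ref{lem:fekete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(b)]
After discarding unused rows and columns, we may assume that $R$ takes every value in $[p]$ and $C$ takes every value in $[q]$. Then $r_j-r_i\leq j-i$ and $c_j-c_i\leq j-i$ for $i\leq j$.

Let $S$ be the convex set of cells $\gamma$ with $(r_i,c_{v_i})\leq\gamma\leq(r_j,c_{v_j})$ for some $i,j$. If $w\geq v$, then by \eqref{eq:bruhat} each point $(l,w_l)$ has a point $(i,v_i)$ weakly to its northwest. By symmetry it also has one weakly to its southeast. So $\Imm_vX(R,C)$ involves only the entries of $X$ in $S$.

Suppose $S$ contained a solid square of size $k+1$. Then $r_j-r_i\geq k$ and $c_{v_j}-c_{v_i}\geq k$ for some $i,j$. This forces $j-i\geq k$ and $v_j-v_i\geq k$, contrary to \eqref{eq:square}. So by Lemma~\ref{lem:complete}, every $k$-positive matrix agrees on $S$ with a totally positive one.

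Finally, apply part (a) with $u$ the identity and $n$ in place of $k$. It shows that $\Imm_vX(R,C)$ is either identically zero or positive on all totally positive matrices.
\end{proof}

\section{Counterexamples}\label{sec:counter}

By Lemma~\ref{lem:perturb}, a polynomial that is negative on a $k$-nonnegative matrix is also negative on a $k$-positive matrix. So it is enough to construct $k$-nonnegative examples.

\subsection{Permutations of six letters}

It is convenient to reverse the columns. For a matrix $N=(n_{ij})$ and $x\in S_n$, put $\langle x,N\rangle=n_{1,x_1}\cdots n_{n,x_n}$, and extend this linearly to the group algebra. If $N$ is $M$ with its columns reversed and $y=w_0v$, then $\Imm_v(M)$ equals
\[
F_y(N):=\Bigl\langle\,\sum_{x\leq y}(-1)^{\ell(y)-\ell(x)}P_{x,y}(1)\,x,\ N\Bigr\rangle.
\]

\begin{prop}[Billey--Warrington {\cite[Theorem 1]{BW}}]\label{prop:BW}
Suppose $y$ avoids 321, 46718235, 46781235, 56718234 and 56781234. If $y=s_{i_1}\cdots s_{i_r}$ is a reduced expression, then $C'_y=(s_{i_1}+1)\cdots(s_{i_r}+1)$.
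\end{prop}

Applying the automorphism $x\mapsto(-1)^{\ell(x)}x$, we obtain for such $y$
\begin{equation}\label{eq:mask}
F_y(N)=\bigl\langle (s_{i_1}-1)\cdots(s_{i_r}-1),\,N\bigr\rangle.
\end{equation}

We will also use the following observation. For $t\geq1$, multiplying the entries in a northwest rectangle $[a]\times[b]$ by $t$ preserves 2-nonnegativity. Indeed, in each $2\times2$ minor, the diagonal product gains at least as many factors of $t$ as the antidiagonal product.

\begin{prop}\label{prop:six}
If $v$ is one of 426153, 421653, 326154 and 321654, then $\Imm_v$ is negative on some 2-nonnegative matrix.
\end{prop}

\begin{proof}
For $t\geq 1$, let
\[
M=\begin{bmatrix}
t^2&t^2&t&t&1&0\\
t^2&t^2&t&t&1&1\\
t&t&1&1&1&1\\
t&t&1&1&1&1\\
1&1&1&1&1&1\\
0&1&1&1&1&1
\end{bmatrix}.
\]
This arises from the all-ones matrix by scaling the rectangles $[2]\times[4]$ and $[4]\times[2]$, and then lowering the northeast and southwest corners to $0$. So $M$ is 2-nonnegative.

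Let $v=426153$, so that $y=w_0v=351624=s_2s_4s_1s_3s_5s_2s_4$. Let $N$ be $M$ with its columns reversed. We have $\langle x,N\rangle=0$ if $x_1=1$ or $x_6=6$. Otherwise
\[
\langle x,N\rangle=t^{e_2(x)+e_4(x)},\qquad\text{where } e_j(x)=\#\{i\leq j:x_i>j\}.
\]
So the only subwords that contribute to \eqref{eq:mask} are
\[
x=s_2^as_4^b\,s_1s_3^hs_5\,s_2^cs_4^d,\qquad a,b,c,d,h\in\{0,1\},
\]
each with sign $(-1)^{1+h+a+b+c+d}$. If $h=1$, then $e_2=a+c$ and $e_4=b+d$. If $h=0$, then $e_2=\max(a,c)$ and $e_4=\max(b,d)$. Therefore
\[
\Imm_{426153}(M)=(1-2t+t^2)^2-(1-2t+t)^2=t\,(t-1)^2\,(t-2).
\]
This is negative for $1<t<2$. Fix such a $t$.

To reach the other three permutations, let $v$ be 426153 or 326154. Then $w_0vs_3$ avoids 321 and is longer than $w_0v$. So \eqref{eq:mask} gives, for any matrix $B$,
\begin{equation}\label{eq:swap}
\Imm_{vs_3}(B)=\Imm_v(B_1,B_2,B_4,B_3,B_5,B_6)-\Imm_v(B).
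\end{equation}
Suppose $A$ is 2-nonnegative, $A_3=A_4$, and $\Imm_v(A)<0$. For $\eta>0$, put $\alpha=A_3+\eta A_5$, and let $B$ have rows $A_1,A_2,A_3,\alpha,\alpha,A_6$. Then $B$ is 2-nonnegative, since its rows are obtained from those of $A$ by adding a positive multiple of a row to an adjacent row, repeating a row, and omitting a row. Since $v_4<v_5$, equations \eqref{eq:alt} and \eqref{eq:swap} give
\[
\Imm_{vs_3}(B)=\Imm_v(A_1,A_2,\alpha,A_3,\alpha,A_6)=\eta\Imm_v(A_1,A_2,\alpha,A_4,A_5,A_6)=\eta\Imm_v(A)+O(\eta^2).
\]
This is negative for small $\eta$.

Applying this to $A=M$ gives a matrix $B$ for $426153\cdot s_3=421653$. Columns 3 and 4 of $B$ are equal, because this holds for $M$. By \eqref{eq:sym}, $B^T$ works for $421653^{-1}=326154$, and its rows 3 and 4 are equal. Applying the construction to $A=B^T$ gives a matrix for $326154\cdot s_3=321654$.
\end{proof}

\subsection{Raising $k$}

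For $v\in S_n$, let $v^+:=3\,2\,1\,(v_1+3)\cdots(v_n+3)\in S_{n+3}$. The next proof passes to a Schur complement, in the spirit of Muir's law of extensible minors.

\begin{prop}\label{prop:lift}
Suppose $v$ avoids 4321 and $\Imm_v$ is negative on a $k$-positive matrix $A$. Then $\Imm_{v^+}$ is negative on a $(k+1)$-nonnegative matrix.
\end{prop}

\begin{proof}
Extend $A$ by a zero row and a zero column, both indexed by $0$. For $\delta,\eps>0$, let
\[
B=\bigl(\delta^{i+j}+\eps\,a_{ij}\bigr)_{i,j=0}^n.
\]
Consider a minor of $B$ with rows $I=\{i_1<\dots<i_s\}$ and columns $J=\{j_1<\dots<j_s\}$, where $s\leq k+1$. Since $(\delta^{i+j})$ has rank one, this minor equals
\[
\eps^{s-1}\sum_{p,q=1}^s(-1)^{p+q}\,\delta^{i_p+j_q}\det A_{I\setminus i_p,\,J\setminus j_q}+O(\eps^s).
\]
For small $\delta$, the term with $p=q=1$ dominates the sum. That term is positive, because its minor has size at most $k$ and avoids row and column $0$. So $B$ is $(k+1)$-positive if we first choose $\delta$ small and then $\eps$ small.

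Let $\widetilde B$ be obtained from $B$ by repeating row $0$ three times and column $0$ three times. Then $\widetilde B$ is $(k+1)$-nonnegative and its first three rows are equal. Since $v^+$ avoids 4321, Proposition~\ref{prop:equalrows} shows that $\Imm_{v^+}$ vanishes on matrices with four equal rows. By linearity in each row, we may therefore subtract multiples of the first row of $\widetilde B$ from its last $n$ rows without changing $\Imm_{v^+}$. This gives
\[
\Imm_{v^+}(\widetilde B)=\Imm_{v^+}\begin{bmatrix}\mathbf 1&*\\0&\eps A\end{bmatrix},
\]
where $\mathbf 1$ is the $3\times3$ all-ones matrix and $A$ has its original size. Only permutations in $S_3\times S_n$ contribute to the right side, and those lying above $v^+$ begin with $321$. Three applications of Lemma~\ref{lem:cancel} now give $\Imm_{v^+}(\widetilde B)=\eps^n\Imm_v(A)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
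The permutation $v$ consists of $k$ decreasing blocks of size three, so it avoids $12\cdots(k+1)$. It also avoids 4321, and $v^+$ is the corresponding permutation for $k+1$. The case $k=2$ is contained in Proposition~\ref{prop:six}. The general case follows by induction from Proposition~\ref{prop:lift}, using Lemma~\ref{lem:perturb} at each step.
\end{proof}

\section{Pattern avoidance conditions for 2-positivity}\label{sec:two}

\subsection{Necessity}

We first show that negativity passes from a pattern to any 123-avoiding permutation containing it.

\begin{lem}\label{lem:delete}
Let $v$ avoid 123, and let $v'$ be obtained from $v$ by deleting an entry $v_i$. If $\Imm_{v'}$ is negative on some 2-positive matrix, then so is $\Imm_v$.
\end{lem}

\begin{proof}
Since $v$ avoids 123, the entry $v_i$ is smaller than all earlier entries or larger than all later ones. By \eqref{eq:sym} we may assume the former. Let $Q=[i]\times[v_i]$. By \eqref{eq:bruhat}, if $w\geq v$, then $(i,v_i)$ is the only cell of $Q$ that can have the form $(j,w_j)$. So by Lemma~\ref{lem:cancel},
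\[
\Imm_v(M)=m_{i,v_i}\Imm_{v'}(M')+h(M),
\]
where $M'$ is $M$ without row $i$ and column $v_i$, and neither $\Imm_{v'}(M')$ nor $h(M)$ involves an entry in $Q$.

Choose a 2-positive $M'$ with $\Imm_{v'}(M')<0$. Build $M$ by inserting a copy of an adjacent row as row $i$ and a copy of an adjacent column as column $v_i$. Then $M$ is 2-nonnegative and has positive entries. Multiplying the entries in $Q$ by a large $t$ keeps $M$ 2-nonnegative and makes $\Imm_v(M)$ negative. Now apply Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{Sufficiency}

The permutation $v$ avoids the patterns of Theorem~\ref{thm:two} exactly when $y=w_0v$ lies in the set
\[
\mc Y_n:=\{y\in S_n: y\text{ avoids } 321,\ 456123,\ 451623,\ 356124,\ 351624\}.
\]
Classes of this kind have been studied enumeratively in \cite{SW,MS}. The set $\mc Y_n$ is closed under inversion. The four long patterns in Proposition~\ref{prop:BW} contain 351624, 356124, 451623 and 456123, respectively. So \eqref{eq:mask} holds for all $y\in\mc Y_n$.

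For $4\leq m\leq n$, put
\[
\beta_m:=(s_2s_1)(s_3s_2)\cdots(s_{m-1}s_{m-2})=3\,4\cdots m\,1\,2\,(m+1)\cdots n.
\]
This expression is reduced. The next proposition is proved in Section~\ref{sec:structure}.

\begin{prop}\label{prop:structure}
Let $y\in\mc Y_n$ with $n\geq2$. After possibly replacing $y$ by $y^{-1}$, one of the following holds:
\begin{enumerate}[(i)]
\item $y=y'$ or $y=s_1y'$, where $y'$ fixes $1$;
\item $y=\beta_my'$, where $4\leq m\leq n$ and $y'$ fixes $1,\dots,m-1$;
\item $y=y'\beta_m$, where $4\leq m\leq n$ and $y'$ fixes $1,\dots,m-1$.
\end{enumerate}
Regarded as a permutation of the remaining indices, $y'$ lies in $\mc Y_{n-1}$ in case (i) and in $\mc Y_{n-m+1}$ in cases (ii) and (iii).
\end{prop}

In each case the two factors use disjoint sets of generators. So their reduced expressions concatenate to a reduced expression for $y$.

Call $N$ \emph{admissible} if reversing its columns gives a 2-positive matrix. Equivalently, $N$ has positive entries and $n_{ij}/n_{i,j+1}$ is strictly increasing in $i$ for each $j$. Transposes and submatrices of admissible matrices are admissible.

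\begin{prop}\label{prop:sufficient}
If $y\in\mc Y_n$ and $N$ is admissible, then $F_y(N)>0$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Since $F_{y^{-1}}(N^T)=F_y(N)$, we may assume that one of the cases of Proposition~\ref{prop:structure} holds for $y$ itself.

View the columns $c_1,\dots,c_n$ of $N$ as functions of the row index. Write $a\prec_ic$ if $a$ and $c$ are positive on $[i,n]$ and $a/c$ is strictly increasing there. This relation is transitive, and $c_1\prec_1c_2\prec_1\dots\prec_1c_n$. We will repeatedly use that
\begin{equation}\label{eq:difference}
a\prec_ic\quad\Longrightarrow\quad \tilde a:=a-\frac{a(i)}{c(i)}\,c\ \prec_{i+1}\ c.
\end{equation}

Let $s_i$ act on tensors from the right, by exchanging factors $i$ and $i+1$. Then \eqref{eq:mask} says that $F_y(N)$ is computed by applying $(s_{i_1}-1)\cdots(s_{i_r}-1)$ to $c_1\otimes\dots\otimes c_n$ and evaluating the $i$th factor at $i$, for each $i$.

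\smallskip
\emph{Case (i).} Let $N'$ be the submatrix of $N$ in rows and columns $[2,n]$. If $y=y'$, then $F_y(N)=n_{11}F_{y'}(N')>0$. If $y=s_1y'$, then applying $s_1-1$ to $c_1\otimes c_2$ and evaluating the first factor at $1$ gives $c_2(1)\,\tilde c_1$, where $\tilde c_1\prec_2c_2$. So $F_y(N)=c_2(1)F_{y'}(N'')$, where $N''$ is $N'$ with its first column replaced by $\tilde c_1$. The matrix $N''$ is admissible, so we are done by induction.

\smallskip
For the other two cases we need one computation. Suppose that $a,b,c$ occupy the tensor positions $i,i+1,i+2$, and that $a\prec_ic$ and $b\prec_ic$. We assume no relation between $a$ and $b$. Applying $(s_{i+1}-1)(s_i-1)$ and evaluating the $i$th factor at $i$ gives
\begin{equation}\label{eq:step}
c(i)\,a\otimes b-a(i)\,c\otimes b-b(i)\,a\otimes c+a(i)\,b\otimes c\;=\;c(i)\,\tilde a\otimes\tilde b+a(i)\,\tilde b\otimes c,
\end{equation}
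with $\tilde a$ and $\tilde b$ as in \eqref{eq:difference}. Call this operation \emph{step $i$}. The factors of \eqref{eq:mask} coming from $\beta_m$ perform steps $1,\dots,m-2$ in order. By \eqref{eq:difference}, \eqref{eq:step} and induction on $i$, we obtain the following.
\begin{itemize}
\item[$(*)$] After steps $1,\dots,i$, the positions $i+1,i+2$ hold a nonempty sum, with positive coefficients, of tensors $a\otimes b$. Here $a$ and $b$ are positive on $[i+1,n]$, and $a\prec_{i+1}c_j$ and $b\prec_{i+1}c_j$ for all $j\geq i+3$.
\end{itemize}

\smallskip
\emph{Case (ii).} By $(*)$ with $i=m-2$, $F_y(N)$ is a positive combination of numbers $a(m-1)\,F_{y'}(N_b)$. Here $N_b$ has rows $[m,n]$ and columns $b,c_{m+1},\dots,c_n$. Each $N_b$ is admissible, so $F_y(N)>0$ by induction.

\smallskip
\emph{Case (iii).} For $j\geq m$, let $\rho(j)$ be the value of $F_{34\cdots m12}$ on the submatrix of $N$ with rows $[m]$ and columns $c_1,\dots,c_{m-1},c_j$. Then $\rho(j)>0$ by case (ii). In \eqref{eq:mask} the factors of $y'$ now act first, so $F_y(N)=F_{y'}(N')$, where $N'$ has columns $[m,n]$ and rows $\rho,N_{m+1},\dots,N_n$.

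It remains to show that $N'$ is admissible. If $m<n$, then $n_{mj}/n_{m+1,j}$ is strictly increasing in $j$. So it is enough to show that $\rho(j)/n_{mj}$ is increasing in $j$.

Put $p=m-2$ and $q=m-1$. Steps $1,\dots,m-3$ do not involve $c_j$. By $(*)$ they produce a positive combination, independent of $j$, of tensors $a\otimes b$ with $a\prec_pc_j$ and $b\prec_pc_j$. By the left side of \eqref{eq:step}, such a tensor contributes
\[
b(m)\cdot\frac{n_{qj}}{n_{mj}}\cdot\Bigl(a(q)\,\frac{n_{pj}}{n_{qj}}-a(p)\Bigr)+\bigl(a(p)b(q)-b(p)a(q)\bigr)
\]
to $\rho(j)/n_{mj}$. The second summand does not depend on $j$. In the first, the expression in parentheses is positive because $a\prec_pc_j$. Both $n_{qj}/n_{mj}$ and $n_{pj}/n_{qj}$ are positive and increasing in $j$. So the contribution is increasing in $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $v$ avoids the five patterns, then $\Imm_v$ is 2-positive by Proposition~\ref{prop:sufficient}. If $v$ contains 123, then $\Imm_v$ is not 2-positive by Proposition~\ref{prop:necessary}. Finally, suppose $v$ avoids 123 and contains one of the other four patterns. That pattern's immanant is negative on a 2-positive matrix, by Proposition~\ref{prop:six} and Lemma~\ref{lem:perturb}. Restoring the deleted entries one at a time and applying Lemma~\ref{lem:delete} shows that the same is true of $\Imm_v$.
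\end{proof}

\begin{cor}\label{cor:count}
At most $(7/2)^n$ permutations $v\in S_n$ have $\Imm_v$ 2-positive. Hence the proportion of 123-avoiding permutations in $S_n$ for which $\Imm_v$ is 2-positive tends to zero exponentially fast.
\end{cor}

\begin{proof}
Let $a_n=|\mc Y_n|$. Proposition~\ref{prop:structure} gives $a_n\leq3a_{n-1}+4\sum_{m=4}^na_{n-m+1}$ for $n\geq2$. Since $3\cdot\frac27+4\sum_{j\geq3}(\frac27)^j=\frac{242}{245}<1$, induction gives $a_n\leq(7/2)^n$. The 123-avoiding permutations are counted by the Catalan numbers, which grow like $4^nn^{-3/2}$.
\end{proof}

\section{Final remarks}\label{sec:final}

We have not answered Question~\ref{quest:main} in full for $k\geq3$. Let $\kappa(v)$ be the least $k$ for which $\Imm_v$ is $k$-positive, and let $\operatorname{is}(v)$ be the length of a longest increasing subsequence of $v$. We have shown that $\kappa(v)\geq\operatorname{is}(v)$, with equality when $v$ avoids 1324 and 2143. We have also shown that the inequality can be strict for every value $\operatorname{is}(v)\geq2$.

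\begin{question}
Is $\kappa(v)-\operatorname{is}(v)$ bounded? Is $\kappa(v)$ at least bounded by a function of $\operatorname{is}(v)$?
\end{question}

The proof of Theorem~\ref{thm:ring} treats a whole Bruhat interval at once. This suggests a way to repair Conjecture~\ref{conj:P}.

\begin{question}\label{quest:repair}
Suppose that every $w\geq v$ avoids $12\cdots(k+1)$. Must $\Imm_v$ be $k$-positive?
\end{question}

The answer is yes for $k\leq2$. Indeed, $2143\leq2341$, so a permutation containing 2143 lies below one containing 123. The hypothesis therefore forces $v$ to avoid 1324 and 2143, and Corollary~\ref{cor:smooth} applies. The same replacement of 2143 by 2341, in the first two blocks, shows that the permutations of Theorem~\ref{thm:counter} do not satisfy the hypothesis of Question~\ref{quest:repair}.

\section{Proof of Proposition~\ref{prop:structure}}\label{sec:structure}

Let $y\in\mc Y_n$ and put $j=y^{-1}(1)$. Replacing $y$ by $y^{-1}$ exchanges the numbers $y_1$ and $j$. If $y_1\leq2$, then (i) holds for $y$, and if $j\leq2$, then (i) holds for $y^{-1}$. So assume that $y_1\geq3$ and $j\geq3$.

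Since $y$ avoids 321, the entries to the left of $1$ increase, and the values smaller than $y_1$ appear in increasing order. If $y_1\geq4$ and $j\geq4$, then $y_1,y_2,y_3,1,2,3$ is a 456123 pattern. So after possibly inverting $y$, we have $y_1=3$. Put $m=j+1\geq4$, so that $y_{m-1}=1$.

The value $2$ lies to the right of $1$, so $m\leq n$. Since $y$ avoids 321, the entries to the left of $2$, other than $1$, form an increasing sequence beginning with $3$. In particular, $y_i\geq i+2$ for $i\leq m-2$.

Suppose that $y_{m-3}>m-1$. Then $m-3\geq2$, and some value $z$ with $3<z<y_{m-3}$ is missing from $y_1,\dots,y_{m-3}$. By the previous paragraph, $z$ lies to the right of $2$. Then $3,y_{m-3},y_{m-2},1,2,z$ is a 356124 pattern, a contradiction. Hence $y_i=i+2$ for all $i\leq m-3$. There are now three possibilities.

\begin{enumerate}
\item If $y_{m-2}=m$, then $y$ agrees with $\beta_m$ on $[m-1]$. So (ii) holds with $y'=\beta_m^{-1}y$.
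\item If $y_m=2$, then $y^{-1}$ agrees with $\beta_m^{-1}$ on $[m-1]$. So (iii) holds with $y'=y\beta_m^{-1}$.
\item Otherwise $y_{m-2}>m$ and $y_m$ lies to the left of $2$. Then $y_m>y_{m-2}$, and the value $m$ lies to the right of $2$. So $3,y_{m-2},1,y_m,2,m$ is a 351624 pattern, a contradiction.
\end{enumerate}

Finally, $y'$ is the pattern formed by the entries of $y$ in positions $[2,n]$ in case (i), in positions $[m,n]$ in case (ii), and in positions $\{m-2\}\cup[m+1,n]$ in case (iii). So $y'$ avoids the five patterns as well. \qed

\end{document}
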